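\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\Yt}{\widetilde{Y}}
\newcommand{\Ct}{\widetilde{C}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\PGL}{PGL}

\title[On the Lefschetz inequalities for complete varieties]{On the Lefschetz inequalities for complete\\ varieties with torus actions}
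\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The intersection cohomology Betti numbers of a projective variety increase, in each parity, up to the middle degree. We prove that this is false for complete varieties in every dimension at least four, even under a torus action of complexity at most four. The smallest example is a normal rational fourfold with even Betti numbers $1,4,3,4,1$. We also prove two general theorems on complete varieties. They show that the dimension of this example, the size of its defect and the number of points to be deleted to make it quasi-projective are all optimal.
\end{abstract}

\thanks{\em 2020 Mathematics Subject Classification \rm 14F43, 32S60, 14L30, 14M25.}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This article is about the shape of the sequence of Betti numbers
$$b_j(X)=\dim IH^j(X;\QQ)$$
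of a complete complex algebraic variety $X$, especially when $X$ carries an action of an algebraic torus $\TT$. We write $P_X(t)=\sum_j b_j(X)t^j$ and $n=\dim X$. A normal variety on which $\TT$ acts effectively is called a \emph{$\TT$-variety}, and its \emph{complexity} is $n-\dim\TT$.

By Poincar\'e duality the polynomial $P_X$ is palindromic. When $X$ is projective, the hard Lefschetz theorem \cite{BBD82,Sai88} also gives the \emph{Lefschetz inequalities}
$$b_j(X)\leq b_{j+2}(X)\quad\text{for } 0\le j\leq n-2.$$
In other words, the even and the odd Betti numbers form two unimodal sequences. For smooth projective varieties these are essentially the only universal inequalities between Betti numbers \cite{Sch15}. For toric varieties they give Stanley's theorems on the $h$-vectors of polytopes \cite{Sta80,Sta87}. In complexity one they constrain the polynomial which Agust\'in Vicente and Langlois attach to the divisorial fan of a projective contraction-free $\TT$-variety \cite{AL18}; see \cite{ABL} for the sequel to that work.

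Fans and divisorial fans describe complete varieties, and not only projective ones. Much of the theory is valid in this generality. This is the case for purity, for the decomposition theorem, and for the Hodge index theorem (see \cite{FPS}, and \cite{MW26} for arbitrary complete fans). It is therefore natural to ask whether the Lefschetz inequalities also survive the loss of an ample class. They do for complete simplicial toric varieties, by the $g$-theorem for spheres \cite{Adi18,PP20}. For all complete toric varieties they are predicted by a conjecture of Stanley \cite[Section 4]{Sta87}. We are not aware of any complete variety in the literature that violates them. Our main result gives such varieties.

\begin{theorem}\label{main1}
\begin{itemize}
\item[(i)] There is a complete normal rational variety $X$ of dimension four, with an effective action of $\PGL_2$, such that
$$P_X(t)=1+4t^2+3t^4+4t^6+t^8.$$
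\item[(ii)] For every $n\geq5$ and every integer $c$, there is a complete normal variety $X$ of dimension $n$, with an effective action of $\PGL_2$, such that $b_{n-2}(X)\geq b_n(X)+c$. It can be chosen rational if $n\geq6$.
\item[(iii)] The difference $b_{n-2}-b_n$ is unbounded above on complete $n$-dimensional $\TT$-varieties of complexity three if $n\geq6$ is even, and of complexity four if $n\geq5$ is odd.
\end{itemize}
The varieties in {\rm (i)} and {\rm (ii)} become quasi-projective after deleting two points.
\end{theorem}

The fourfold in (i) is a $\GG_m$-variety of complexity three. Since intersection cohomology is a topological invariant \cite{GM83}, it is not homeomorphic to any projective variety. Our second result describes what remains true in general.

\begin{theorem}\label{main2}
Let $X$ be a complete variety of dimension $n$.
\begin{itemize}
\item[(i)] If $X$ is the union of one quasi-projective open subset and of $r$ affine open subsets, then $b_j(X)\leq b_{j+2}(X)$ for all $j<n-r$.
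\item[(ii)] We have $b_n(X)-b_{n-2}(X)+b_{n-4}(X)-\cdots\geq0$.
\item[(iii)] If $n\leq3$, then $X$ satisfies all the Lefschetz inequalities.
\end{itemize}
\end{theorem}

The two theorems match each other. For $r\leq1$ no Lefschetz inequality can fail. For $r=2$ only $b_{n-2}\leq b_n$ can fail, and by Theorem \ref{main1} it does fail in every dimension $n\geq4$. Furthermore, four is the smallest possible dimension. In that dimension one always has $b_2\leq b_4+1$, and our fourfold attains this bound.

Let us describe the fourfold. In $(\PP^1)^4$, with coordinates $t_0,\ldots,t_3$, consider the three diagonals $\Delta_i=\{t_i=t_0\}$. We separate them by a toroidal modification which blows up each surface $\Delta_i\cap\Delta_{i+1}$ with weights $(2,1)$, the indices being read cyclically. Then we contract the three strict transforms to points. With weights $(a,1)$, the conormal bundle of the strict transform of $\Delta_i\simeq(\PP^1)^3$ has tridegree
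$$(a+a^{-1}-2,\ a,\ a^{-1}),$$
which is ample as soon as $a>1$. In general, ampleness of the conormal bundle only gives a contraction in the category of algebraic spaces. The key point is Lemma \ref{linear}: an explicit change of coordinates identifies a \emph{Zariski} neighborhood of each strict transform with an open subset of a $\GG_m$-variety defined by an ample $\QQ$-divisor. This is why the contraction is a scheme.

Destroying projectivity by a cyclic choice is a classical idea. It appears in Hironaka's threefold \cite{Hir62} and in the twisted prisms of toric geometry \cite{Eik92,CLS11}. Non-projective surfaces obtained by contracting disjoint curves can be found in \cite{Sch99}. The proof of Theorem \ref{main2}\,(i) extends a weight argument of Bj\"orner and Ekedahl \cite{BE09}. Part (ii) is a variant of the Hodge index theorem, and we prove it by the method of \cite{FPS,MW26}.

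Our examples are not rationally smooth. We do not decide whether the Lefschetz inequalities hold for all smooth complete varieties, or for all complete $\TT$-varieties of complexity at most two. In particular, Stanley's conjecture is not affected.

The article has three sections. Section 1 collects the constructions and the theorems that we use. Section 2 proves Theorem \ref{main2}. Section 3, which is independent of Section 2, constructs the examples and proves Theorem \ref{main1}.

\begin{notation}
Varieties are integral separated schemes of finite type over $\CC$. Open and closed subsets refer to the Zariski topology. Cohomology is taken for the Euclidean topology, with rational coefficients unless otherwise stated, and functors between categories of sheaves are derived. We set $b_j=0$ for $j<0$. The cone spanned by vectors $v_1,\ldots,v_k$ is written $\langle v_1,\ldots,v_k\rangle$.
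\end{notation}

\section{Preliminaries}

\subsection{Preliminaries on torus actions}
We need two classical constructions: the cone over an ample $\QQ$-divisor, and the toroidal modification given by a fan.

\subsection{}\label{cone}
Let $B$ be a smooth projective variety of positive dimension, let $\DD$ be an ample $\QQ$-divisor on $B$, and let $s$ be an indeterminate. Put
$$\Ct(\DD)=\Spec_B\bigoplus_{l\geq0}\OO_B(\lfloor l\DD\rfloor)\,s^l,\qquad
C(\DD)=\Spec\bigoplus_{l\geq0}H^0(B,\OO_B(\lfloor l\DD\rfloor))\,s^l.$$
These are normal $\GG_m$-varieties with function field $\CC(B)(s)$. The \emph{zero section} $B_0\subseteq\Ct(\DD)$ is defined by the ideal of elements of positive degree. The natural morphism $\Ct(\DD)\to C(\DD)$ is proper, it sends $B_0$ to the vertex, and it is an isomorphism between the complements of $B_0$ and of the vertex (see \cite{Dem88} and \cite[Theorem 3.1]{AH06}).

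Let $\rho:\Ct(\DD)\to B$ be the projection. Then
\begin{equation}\label{divs}
\dv(s)=B_0+\rho^\star\DD.
\end{equation}
The fibers of $\rho$ are irreducible curves and its generic fiber is an affine line. Hence every Weil divisor on $\Ct(\DD)$ is $\QQ$-linearly equivalent to the pullback of a $\QQ$-divisor on $B$.

\subsection{}\label{toroidal}
Let $Y$ be a smooth projective variety. Let $\Delta_1,\ldots,\Delta_k$ be smooth divisors, possibly empty or disconnected, whose sum has simple normal crossings. Let $\Sigma$ be a simplicial fan with support $\QQ_{\geq0}^k$. For $\sigma\in\Sigma$ put
$$Y_\sigma=\Spec_Y\sum_{a\in\sigma^\vee\cap\ZZ^k}\OO_Y(-a_1\Delta_1-\cdots-a_k\Delta_k),$$
the sum being taken inside $\CC(Y)$. These schemes glue to a normal variety $Y_\Sigma$ with a proper birational morphism $\pi:Y_\Sigma\to Y$ (see \cite[Chapter II]{KKMS73}).

For $S\subseteq\{1,\ldots,k\}$, let $\Sigma_S$ be the fan of the cones of $\Sigma$ contained in $\QQ^S$. Suppose that $y\in Y$ lies on $\Delta_j$ exactly for $j\in S$. Local equations of these divisors define a smooth morphism from a neighborhood of $y$ to $\Aff^S$. Over this neighborhood, $\pi$ is the base change of the toric morphism $X(\Sigma_S)\to\Aff^S$. In particular $Y_\Sigma$ is rationally smooth.

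If $\Sigma$ carries a strictly convex piecewise linear function, then $Y_\Sigma$ is projective. The existence of such a function is preserved by star subdivisions \cite[Section 11.1]{CLS11}.

\subsection{Preliminaries on intersection cohomology}
For a variety $X$ of dimension $n$, we normalize the intersection complex $IC_X$ to be perverse, so that $IH^j(X)=H^{j-n}(X,IC_X)$. Its stalks vanish in degrees $\geq0$ when $n\geq1$. We use the decomposition theorem \cite{BBD82} in the following form. If $f:X'\to X$ is proper and birational, and is an isomorphism over an open subset $U$, then $f_\star IC_{X'}$ is the direct sum of $IC_X$ and of a complex supported on $X\setminus U$.

\begin{lemma}\label{contract}
Let $f:X'\to X$ be a birational morphism of complete varieties of dimension $n\geq1$, with $X'$ rationally smooth. Assume that $f$ is an isomorphism over the complement of a finite set $F$. Then
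$$b_j(X)=b_j(X')-\dim H^j(f^{-1}(F))\quad\text{for all } j\geq n.$$
\end{lemma}

\begin{proof}
Write $f_\star\QQ_{X'}\simeq IC_X[-n]\oplus K$, with $K$ supported on $F$. For $j\geq n$, the stalks of $IC_X[-n]$ vanish in degree $j$. So proper base change gives $H^j(X,K)\simeq H^j(f^{-1}(F))$.
\end{proof}

\subsection{}\label{epol}
The Hodge--Deligne polynomial $E(X;u,v)$ of the cohomology with compact support is additive for partitions into locally closed subsets, and multiplicative for Zariski locally trivial fibrations. We put $q=uv=E(\Aff^1;u,v)$. The cohomology of a complete rationally smooth variety $X$ is pure \cite[Th\'eor\`eme 8.2.4]{Del74}, so in this case $P_X(t)=E(X;-t,-t)$.

\subsection{}\label{saito}
The following results are only needed in Section 2. We refer to \cite[Section 4.1]{BBD82} for (a), to \cite{Sai90} for (b), and to \cite[Th\'eor\`eme 5.3.1]{Sai88} for (c). We write $\HH^p$ for perverse cohomology and omit Tate twists.
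\begin{itemize}
\item[(a)] If $A$ is affine and $M$ is perverse, then $H^j_c(A,M)=0$ for $j<0$. Restriction to the complement of an affine open subset has perverse amplitude in $[-1,0]$.
\item[(b)] A complex $K$ of mixed Hodge modules has \emph{weights $\leq0$} if $\HH^pK$ has weights $\leq p$ for all $p$. This property is preserved by inverse images and by proper direct images. The complex $IC_X[-n]$ is pure of weight $0$. If $X$ is complete, then $IH^j(X)$ is pure of weight $j$.
\item[(c)] Let $f$ be a projective morphism, $\ell$ a relatively ample class, and $(M,S)$ a polarized pure Hodge module. For $j\geq0$, the map $\ell^j:\HH^{-j}f_\star M\to\HH^jf_\star M$ is an isomorphism of pure Hodge modules. The pairing $(-1)^{j(j-1)/2}f_\star S(\,\cdot\,,\ell^j\,\cdot\,)$ polarizes the primitive part $P_j=\ker\ell^{j+1}\subseteq\HH^{-j}f_\star M$. Moreover
$$f_\star M\simeq\bigoplus_{j\geq0}\bigoplus_{k=0}^{j}P_j[j-2k].$$
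\end{itemize}

\section{Betti numbers of complete varieties}

In this section we prove Theorem \ref{main2}. Its three parts are Propositions \ref{charts}, \ref{index} and \ref{three}. We begin with a lemma which, for the constant sheaf, goes back to \cite{BE09}.

\begin{lemma}\label{top}
Let $V$ be a reduced projective scheme and let $\ell$ be an ample class on $V$. Let $K$ be a bounded complex of mixed Hodge modules on $V$ of weights $\leq0$, with $\HH^pK=0$ for $p<d$. Put $G^j(K)=\gr^W_jH^j(V,K)$. Then $\ell:G^j(K)\to G^{j+2}(K)$ is injective for $j<d$.
\end{lemma}

\begin{proof}
Let $K'\to K\to K''$ be a distinguished triangle of complexes of weights $\leq0$. For every $i$, the group $H^{i-1}(V,K'')$ has weights $\leq i-1$. Since $\gr_i^W$ is exact, the sequence
$$0\to G^i(K')\to G^i(K)\to G^i(K'')$$
is exact. Applying this for $i=j$ and $i=j+2$, we see that $\ell$ is injective on $G^j(K)$ as soon as it is injective on $G^j(K')$ and on $G^j(K'')$.

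Using perverse truncations and then weight filtrations, we may thus assume that $K=M[-p]$, where $p\geq d$ and $M$ is pure of weight $w\leq p$. If $w<p$, then $G^j(K)=0$. If $w=p$, then the map in question is
$$\ell:H^{j-p}(V,M)\to H^{j-p+2}(V,M).$$
It is injective by \ref{saito}\,(c), because $j-p<0$.
\end{proof}

\begin{proposition}\label{charts}
Let $X=U\cup A_1\cup\cdots\cup A_r$ be an open covering of a complete variety of dimension $n$, with $U$ quasi-projective and every $A_k$ affine. Then there is a morphism $\Lambda:IC_X\to IC_X[2]$ inducing an injection $IH^j(X)\to IH^{j+2}(X)$ for every $j<n-r$.
\end{proposition}

\begin{proof}
We may assume that $U$ is not empty. Let $\bar U$ be a projective completion of $U$ and let $\ell$ be an ample class on $\bar U$. Let $X'$ be the closure of the diagonal copy of $U$ in $X\times\bar U$. The projection $f:X'\to X$ is proper, and is an isomorphism over $U$. Using the decomposition theorem, we define $\Lambda$ as the composition
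$$IC_X\longrightarrow f_\star IC_{X'}\xrightarrow{\ \ell\ }f_\star IC_{X'}[2]\longrightarrow IC_X[2].$$
Its restriction to $U$ is the cup product with $\ell$.

Put $A=A_1\cup\cdots\cup A_r$ and $V=X\setminus A$. The set $V$ is complete and contained in $U$, so it is projective and $\ell$ is ample on it. Let $K$ be the restriction of $IC_X[-n]$ to $V$. It has weights $\leq0$. Removing the sets $A_k$ one at a time and applying \ref{saito}\,(a), we get $\HH^pK=0$ for $p<n-r$.

Intersections of the sets $A_k$ are affine. So \ref{saito}\,(a) and the Mayer--Vietoris sequence give, by induction on $r$, that $IH^j_c(A)=0$ for $j\leq n-r$. In this range the restriction $IH^j(X)\to H^j(V,K)$ is therefore injective. As $IH^j(X)$ is pure of weight $j$, the induced map $IH^j(X)\to G^j(K)$ is injective too.

Now let $j<n-r$ and let $\alpha\in IH^j(X)$ satisfy $\Lambda\alpha=0$. Since $V\subseteq U$, the image of $\alpha$ in $G^j(K)$ is killed by $\ell$. This image is zero by Lemma \ref{top}, and hence $\alpha=0$.
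\end{proof}

\begin{proposition}\label{index}
For every complete variety $X$ of dimension $n$ we have
$$b_n(X)-b_{n-2}(X)+b_{n-4}(X)-\cdots\geq0.$$
\end{proposition}

\begin{proof}
Let $(M,S)$ be a polarized pure real Hodge module on a complete variety. Then $H^0(M)$ is a pure Hodge structure, on which $S$ induces a perfect pairing. Let $C$ be the Weil operator, and let $\sign(M)$ be the signature of the symmetric form $S(x,Cy)$ on $H^0(M)$. Signs are chosen so that this form is positive definite when the variety is a point. Put
$$\chi(M)=\sum_{k\in\ZZ}(-1)^k\dim H^{2k}(M).$$
We claim that $\sign(M)=\chi(M)$.

Let $f:X'\to X$ be a projective morphism of complete varieties and let $M'$ be a polarized Hodge module on $X'$. We use the notation of \ref{saito}\,(c). In the decomposition of $f_\star M'$, the shifts of $P_j$ contribute $0$ to $\chi$ if $j$ is odd, and $(-1)^k\chi(P_{2k})$ if $j=2k$. On the other hand, the perverse filtration of $H^0(X',M')$ is self-dual and stable under $C$. So the signature can be computed on its middle graded piece $H^0(X,\HH^0f_\star M')$. The Lefschetz decomposition $\HH^0f_\star M'=\bigoplus_k\ell^kP_{2k}$ is orthogonal, and the pairing on its $k$-th term is $(-1)^k$ times the polarization of $P_{2k}$. Therefore
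\begin{equation}\label{both}
\sign(M')-\chi(M')=\sum_{k\geq0}(-1)^k\bigl(\sign(P_{2k})-\chi(P_{2k})\bigr).
\end{equation}

The claim is clear on a point, so \eqref{both} proves it on every projective variety. For a general complete $X$ we argue by induction on the dimension of the support. The decomposition by strict support is orthogonal, so we may assume that $M$ has strict support a subvariety $Z$. By Chow's lemma there is a projective variety $X'$ with a morphism $f:X'\to X$ which is birational onto $Z$. Let $M'$ be the polarized Hodge module with strict support $X'$ that agrees generically with $M$. Then $P_0$ is the orthogonal sum of $M$ and of a module with support of smaller dimension. The modules $P_j$ with $j>0$ also have supports of smaller dimension. So \eqref{both} and the induction hypothesis prove the claim.

For $M=IC_X$, the claim and Poincar\'e duality give
$$b_n-2b_{n-2}+2b_{n-4}-\cdots=\sign(IC_X)\geq-b_n,$$
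which is the required inequality.
\end{proof}

\begin{proposition}\label{three}
A complete variety $X$ of dimension $n\leq3$ satisfies all the Lefschetz inequalities.
\end{proposition}

\begin{proof}
Proposition \ref{index} gives $b_{n-2}\leq b_n$. It remains to show that $IH^2(X)\neq0$ when $n=3$. Normalization does not change intersection cohomology, so we may assume that $X$ is normal. Choose a resolution $X'\to X$ with $X'$ projective. It is an isomorphism over an open subset $U$ whose complement in $X$ has codimension at least two.

Suppose that $IH^2(X)=0$. By the decomposition theorem, the restriction $H^2(X')\to H^2(U)$ is then zero. Hence $H^2(X')$ is spanned by the classes of the divisors contained in $X'\setminus U$, and so there is an ample divisor $G$ supported on $X'\setminus U$. But $H^0(X',\OO(kG))\subseteq\CC[U]=\CC$ for all $k$, a contradiction.
\end{proof}

\section{Poincar\'e polynomials that are not unimodal}

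\subsection{A description of the examples}\label{setup}
Fix a smooth projective variety $Z$ of dimension $m\geq0$ and a smooth very ample divisor $H\subseteq Z$. If $Z$ is a point, we take $H=\emptyset$. This case gives the fourfold, and everything below involving $\Delta_4$ or $e_4$ can then be ignored. Put
$$Y=(\PP^1)^4\times Z,\qquad n=\dim Y=m+4.$$
An affine coordinate $t$ on $\PP^1$ gives rational functions $t_0,t_1,t_2,t_3$ on $Y$. The divisors
$$\Delta_i=\{t_i=t_0\}\quad(i=1,2,3),\qquad\Delta_4=(\PP^1)^4\times H$$
have simple normal crossings. They are stable under the diagonal action of $\PGL_2$ on $(\PP^1)^4$. From now on the index $i$ runs through $\{1,2,3\}$, and $i\pm1$ is taken modulo $3$ in this set.

\subsection{}\label{fan}
Let $e_1,\ldots,e_4$ be the standard basis of $\ZZ^4$, and put
$$v_1=2e_1+e_2,\quad v_2=2e_2+e_3,\quad v_3=2e_3+e_1,\qquad w_i=e_i+e_4.$$
We subdivide $\langle e_1,e_2,e_3\rangle$ by cutting off its three corners. The resulting fan $\Sigma_0$ has the maximal cones
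$$\langle v_1,v_2,v_3\rangle\quad\text{and}\quad\langle e_i,v_i,v_{i-1}\rangle.$$
Let $\lambda_i$ be the linear form on $\QQ^3$ that vanishes on $v_i,v_{i-1}$ and equals $1$ at $e_i$. The function $\max(0,\lambda_1,\lambda_2,\lambda_3)$ is strictly convex on $\Sigma_0$.

Let $\Sigma$ be obtained from the product of $\Sigma_0$ with the ray $\langle e_4\rangle$ by star subdivisions at $w_1,w_2,w_3$. Its seven maximal cones are
$$\langle v_1,v_2,v_3,e_4\rangle,\qquad\langle e_4,v_i,v_{i-1},w_i\rangle,\qquad\sigma_i=\langle e_i,v_i,v_{i-1},w_i\rangle.$$
By \ref{toroidal}, the variety $\Yt=Y_\Sigma$ is normal, projective and rationally smooth. The action of $\PGL_2$ lifts to it.

Let $D_i\subseteq\Yt$ be the divisor attached to the ray $\langle e_i\rangle$, that is, the strict transform of $\Delta_i$. The only maximal cone containing $e_i$ is $\sigma_i$. Hence $D_i$ is contained in the open subset $Y_{\sigma_i}$, and this subset does not meet $D_{i\pm1}$.

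\subsection{}\label{base}
The construction is invariant under the cyclic permutation of $t_1,t_2,t_3$, so it suffices to study $D_3$. Let $B=(\PP^1)^3\times Z$, and let $Y\to B$ be the projection forgetting $t_3$. The divisors $\Delta_1,\Delta_2,\Delta_4$ are pulled back from divisors on $B$, which we denote by the same letters. For $j=0,1,2$, let $F_j=\{t_j=\infty\}\subseteq B$. Put
$$\DD=\Delta_1+\tfrac12\Delta_2+\Delta_4+F_1-F_0,\qquad s=\frac{t_3-t_0}{t_3-t_1}.$$
Since $\Delta_j\sim F_0+F_j$ for $j=1,2$, we have
$$\DD\sim_\QQ\tfrac12F_0+2F_1+\tfrac12F_2+\Delta_4.$$
Thus $\DD$ is ample. Moreover $\CC(Y)=\CC(B)(s)$, which defines a birational map $\Yt\dashrightarrow\Ct(\DD)$ over $B$.

\begin{lemma}\label{linear}
This birational map restricts to an isomorphism from an open neighborhood of $D_3$ onto an open neighborhood of the zero section $B_0$. It maps $D_3$ onto $B_0$. In particular $D_3\simeq B$.
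\end{lemma}

\begin{proof}
We first check that the subalgebra $\bigoplus_l\OO_B(\lfloor l\DD\rfloor)s^l$ of $\CC(Y)$ is unchanged if the coordinate $t$ is replaced by $t'=1/(t-c)$, with $c\in\CC$. Let $s'$ and $\DD'$ be defined by means of $t'$, and put $\varphi=(t_1-c)/(t_0-c)$. Then $s'=\varphi s$ and $\DD'=\DD+\dv(\varphi)$. Hence
$$\OO_B(\lfloor l\DD'\rfloor)\,s'^{\,l}=\OO_B(\lfloor l\DD\rfloor)\,s^l.$$

A birational map of varieties restricts to an open immersion on the open set where it is a local isomorphism. So the assertion is local on $B$. By the previous paragraph, we may work over an affine open subset $\Spec R\subseteq B$ on which $t_0,t_1,t_2$ are regular and $\Delta_4$ has an equation $y_4$ (a unit if $\Delta_4$ does not meet this subset). Put $y_i=t_i-t_0$. The part of $\Delta_3$ lying over $\Spec R$ is contained in the open subset $\Spec R[y_3]$ of $Y$.

The dual of $\sigma_3=\langle e_3,\,2e_3+e_1,\,2e_2+e_3,\,e_3+e_4\rangle$ is given by
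$$a_3\geq0,\qquad a_1\geq-2a_3,\qquad 2a_2\geq-a_3,\qquad a_4\geq-a_3.$$
Thus the part of $Y_{\sigma_3}$ lying over $\Spec R[y_3]$ is the spectrum of
$$A=\sum_{l\geq0}R[y_3]\cdot\frac{y_3^{\,l}}{y_1^{2l}\,y_2^{\lfloor l/2\rfloor}\,y_4^{\,l}}.$$
Set $u=y_3/y_1$ and $c_l=y_1^{\,l}\,y_2^{\lfloor l/2\rfloor}\,y_4^{\,l}$. The product $c_lc_{l'}$ divides $c_{l+l'}$, and $y_3=y_1^2y_4\cdot u/c_1$. Therefore
$$A=\bigoplus_{l\geq0}R\cdot\frac{u^l}{c_l}.$$
The divisor $D_3$ is defined by the ideal $A_+$ spanned by the terms with $l>0$. On the other side, $F_0$ and $F_1$ do not meet $\Spec R$. So the part of $\Ct(\DD)$ lying over $\Spec R$ is the spectrum of
$$A'=\bigoplus_{l\geq0}R\cdot\frac{s^l}{c_l},$$
and $B_0$ is defined by the corresponding ideal $A'_+$.

Now $s=y_3/(y_3-y_1)=u/(u-1)$, which gives
$$(1-u)(1-s)=1,\qquad s=-\frac{u}{1-u},\qquad u=-\frac{s}{1-s}.$$
It follows that $A[(1-u)^{-1}]=A'[(1-s)^{-1}]$ inside $\CC(Y)$, and that $A_+$ and $A'_+$ generate the same ideal in this ring. Since $u\in A_+$ and $s\in A'_+$, the spectrum of this ring contains the whole of $D_3$, respectively of $B_0$, over $\Spec R$. The lemma follows.
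\end{proof}

\begin{proposition}\label{glue}
For every subset $I\subseteq\{1,2,3\}$ there is a complete normal variety $X_I$ and a morphism $f_I:\Yt\to X_I$ with the following properties. It maps the divisors $D_i$, for $i\in I$, to distinct points $x_i$, and it is an isomorphism between the complements of these divisors and of these points. The action of $\PGL_2$ descends to $X_I$.
\end{proposition}

\begin{proof}
By Lemma \ref{linear} and cyclic symmetry, each $D_i$ has an open neighborhood $W_i\subseteq Y_{\sigma_i}$ identified with an open neighborhood of $B_0$ in $\Ct(\DD)$. By \ref{cone}, its image $W_i'$ in $C(\DD)$ is an open neighborhood of the vertex, which we call $x_i$. The morphism $W_i\to W_i'$ is proper and identifies $W_i\setminus D_i$ with $W_i'\setminus\{x_i\}$.

Glue each $W_i'$, for $i\in I$, to $\Yt\setminus\bigcup_{i\in I}D_i$ along $W_i\setminus D_i$. We obtain a normal integral scheme $X_I$ of finite type and a surjective morphism $f_I:\Yt\to X_I$. This morphism is proper, as properness is local on the target. The diagonal of $X_I$ is the image of the diagonal of $\Yt$ under the closed map $f_I\times f_I$. So $X_I$ is separated, and it is complete since $\Yt$ is.

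Finally, the composition of the action $\PGL_2\times\Yt\to\Yt$ with $f_I$ is constant on the fibers of ${\rm id}\times f_I$. The latter is a proper birational morphism onto a normal variety, so the composition factors through it.
\end{proof}

We define
$$X(Z,H)=X_{\{1,2,3\}}.$$
The next lemma shows that this variety becomes quasi-projective once two of the points $x_i$ are deleted.

\begin{lemma}\label{qproj}
The variety $X_{\{3\}}$ is projective. Consequently, its open subset
$$X_{\{3\}}\setminus(D_1\cup D_2)=X(Z,H)\setminus\{x_1,x_2\}$$
is quasi-projective.
\end{lemma}

\begin{proof}
Let $\rho:\Yt\to B$ be the projection and let $M$ be an ample divisor on $\Yt$. By \ref{cone} there is a $\QQ$-divisor $G$ on $B$ such that $M\sim_\QQ\rho^\star G$ on $W_3$. Choose an integer $c>0$ such that $c\DD-G$ is ample, and put
$$N=M+\rho^\star(c\DD-G),\qquad L=N+cD_3.$$
Both are $\QQ$-Cartier, and $N$ is ample. By \eqref{divs}, $L$ is $\QQ$-linearly trivial on $W_3$. So $L$ is $\QQ$-linearly equivalent to the pullback of a $\QQ$-Cartier divisor $\bar L$ on $X_{\{3\}}$.

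Let $V\subseteq\Yt$ be a subvariety of dimension $k>0$ that is not contained in $D_3$. Since $L$ is numerically trivial on $D_3$, we have
$$L^k\cdot V=L\cdot N^{k-1}\cdot V=N^k\cdot V+c\,D_3\cdot N^{k-1}\cdot V>0.$$
Hence $\bar L$ is ample by the Nakai--Moishezon criterion.
\end{proof}

\subsection{Calculation of the Betti numbers}
We compute the cohomology of $\Yt$ first, and then apply Lemma \ref{contract}.

\begin{lemma}\label{upstairs}
With the convention $P_\emptyset=0$, we have
$$P_{\Yt}(t)=(1+7t^2+12t^4+7t^6+t^8)\,P_Z(t)+3t^2(1+t^2)^3\,P_H(t).$$
\end{lemma}

\begin{proof}
Let $y\in Y$ lie on $\Delta_j$ exactly for $j\in S$. By \ref{toroidal}, the fiber of $\Yt\to Y$ over $y$ has Hodge--Deligne polynomial
$$\phi_S=\sum_\tau(q-1)^{|S|-\dim\tau},$$
where $\tau$ runs through the cones of $\Sigma_S$ that meet the interior of $\QQ^S_{\geq0}$.

Let $S\subseteq\{1,2,3\}$. If $|S|\leq1$, then $\phi_S=1$. If $|S|=2$, there are two maximal cones and one interior ray, so $\phi_S=1+q$. If $|S|=3$, there are four maximal cones and three interior walls, so $\phi_S=1+3q$.

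Next consider $S\cup\{4\}$. Before the star subdivisions, the corresponding sum is $\phi_S$. For $i\in S$, exactly one interior cone contains both $e_i$ and $e_4$, and it is maximal. The subdivision at $w_i$ replaces it with two maximal cones and one interior wall, which adds $q$. Thus
$$\phi_{S\cup\{4\}}=\phi_S+|S|\,q.$$

The locus in $(\PP^1)^4$ where $t_i=t_0$ exactly for $i\in S$ is a Zariski locally trivial $\Aff^{3-|S|}$-bundle over $\PP^1$. Summing over $S\subseteq\{1,2,3\}$, we get
\begin{align*}
E(\Yt)&=(1+q)\sum_Sq^{3-|S|}\bigl(\phi_S\,E(Z)+|S|\,q\,E(H)\bigr)\\
&=(1+q)(1+6q+6q^2+q^3)\,E(Z)+3q(1+q)^3\,E(H).
\end{align*}
We conclude by \ref{epol}.
\end{proof}

\begin{theorem}\label{main}
Let $X=X(Z,H)$ and $n=m+4$. For $j\geq n$, the number $b_j(X)=b_{2n-j}(X)$ is the coefficient of $t^j$ in
$$Q(t)=(-2-2t^2+3t^4+4t^6+t^8)\,P_Z(t)+3t^2(1+t^2)^3\,P_H(t).$$
In particular,
\begin{equation}\label{defect}
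b_{n-2}(X)-b_n(X)=b_m(Z)-4b_{m-2}(Z)+2b_{m-4}(Z)+b_{m-6}(Z).
\end{equation}
\end{theorem}

\begin{proof}
The exceptional locus of $\Yt\to X$ consists of three disjoint copies of $B$, and $P_B=(1+t^2)^3P_Z$. By Lemma \ref{upstairs} we have $Q=P_{\Yt}-3P_B$. So the first assertion follows from Lemma \ref{contract} and Poincar\'e duality.

The left-hand side of \eqref{defect} equals $b_{n+2}(X)-b_n(X)$. This is the coefficient of $t^{m+6}$ in
$$(1-t^2)Q=(-2+5t^4+t^6-3t^8-t^{10})\,P_Z+(3t^2+6t^4-6t^8-3t^{10})\,P_H.$$
Writing $z_j=b_j(Z)$ and $h_j=b_j(H)$, we find
\begin{multline*}
-2z_{m+6}+5z_{m+2}+z_m-3z_{m-2}-z_{m-4}\\
+3h_{m+4}+6h_{m+2}-6h_{m-2}-3h_{m-4}.
\end{multline*}
Poincar\'e duality gives $z_{m+k}=z_{m-k}$ and $h_{m+k}=h_{m-2-k}$. The Lefschetz hyperplane theorem gives $h_j=z_j$ for $j\leq m-2$. These substitutions yield \eqref{defect}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
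By Proposition \ref{glue}, the variety $X(Z,H)$ is complete, normal and birational to $(\PP^1)^4\times Z$, and $\PGL_2$ acts effectively on it. By Lemma \ref{qproj}, it is quasi-projective outside two points.

(i) Let $X_0$ be the variety obtained when $Z$ is a point. Theorem \ref{main} gives $b_4=3$, $b_6=4$, $b_8=1$ and $b_5=b_7=0$. Hence
$$P_{X_0}(t)=1+4t^2+3t^4+4t^6+t^8.$$

(ii) For $n=5$, let $Z$ be a curve of genus $g$. The right-hand side of \eqref{defect} is then $2g$. For $n\geq6$, let $Z$ be the blow-up of $\PP^m$ along a smooth hypersurface of degree $d$ of a hyperplane. This variety is rational, $b_j(Z)\leq2$ for $j\neq m$, and $b_m(Z)$ tends to infinity with $d$. So the right-hand side of \eqref{defect} tends to infinity too.

(iii) Let $k\geq1$. Let $V$ be the projective toric variety defined by the face fan of a rational cyclic polytope of dimension $2k$ with $p$ vertices. Its odd Betti numbers vanish, and
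$$b_{2j}(V)=\binom{p-2k-1+j}{j}\quad\text{for }0\leq j\leq k,$$
since these numbers form the $h$-vector of the polytope (see \cite{Sta80}). The product $X_0\times V$ has dimension $n=2k+4$, and $\GG_m\times\GG_m^{2k}$ acts effectively on it with complexity three. By the K\"unneth formula,
\begin{multline*}
b_{n-2}(X_0\times V)-b_n(X_0\times V)\\
=b_{2k}(V)-4b_{2k-2}(V)+2b_{2k-4}(V)+b_{2k-6}(V).
\end{multline*}
This is a polynomial in $p$ with leading term $p^k/k!$, so it is unbounded.

For odd dimensions, multiply $X_0$, or $X_0\times V$ with $p$ large, by a smooth projective curve of genus $g$. The dimension increases by one, the complexity becomes four, and the difference $b_{n-2}-b_n$ is multiplied by $2g$.
\end{proof}

\begin{remark}
The fourfold $X_0$ is Zariski locally isomorphic to $\TT$-varieties of complexity at most one. Indeed, $\Yt$ is covered by the translates under $\PGL_2$ of the toric variety $\Aff^1\times X(\Sigma_0)$. Moreover, $\DD$ differs from $\frac12\Delta_2+2F_1$ by a principal divisor. The latter $\QQ$-divisor is invariant under the two-dimensional torus that scales $(t_0,t_2)$ and $t_1$ separately. Together with the grading, this gives an effective action of $\GG_m^3$ on $C(\DD)$. So the failure of the Lefschetz inequalities needs no singularities beyond those which occur in complexity one.
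\end{remark}

\end{document}
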